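\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cro}{\mathsf{cr}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\rest}{\mathsf{rest}}

\title{An $O(d^2n)$-time algorithm for the diameter and all eccentricities on median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unless SETH fails, the diameter of a sparse graph cannot be computed in truly subquadratic time. Berg\'e, Ducoffe and Habib showed that median graphs escape this barrier: they obtained all eccentricities first in time $\tilde O(n^{1.6408})$, and later in time $O(n\log^4 n)$. Linear-time algorithms were known when the dimension $d$ of the graph is bounded, but their dependence on $d$ was at least exponential.

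We give a deterministic combinatorial algorithm which computes all eccentricities of a median graph in time $O(d^2n)$. Since $d\le\log n$, this is $O(n\log^2 n)$. A second algorithm lowers the worst case to $O(n\log^2n/\log\log n)$. Both accept arbitrary additive vertex weights.

Linear time on all median graphs remains open. We reach it, with a Monte Carlo algorithm, for computing the diameter whenever it is $O(\log n)$. This covers all simplex graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges. The \emph{interval} $I(x,y)$ consists of the vertices lying on a shortest $(x,y)$-path. The graph is \emph{median} if $I(x,y)\cap I(y,z)\cap I(z,x)$ is a single vertex for all $x,y,z$. Trees, grids and hypercubes are examples, and the class occupies a central place in metric graph theory~\cite{BaCh08}. The \emph{dimension} $d$ of a median graph is the largest dimension of an induced hypercube. It satisfies $d\le\log n$ and $m\le dn$. All logarithms are in base $2$.

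The \emph{eccentricity} of $x$ is $\ecc(x)=\max_y\dist(x,y)$. The list of eccentricities determines the diameter, the radius and the center. We study how fast this list can be computed. As in~\cite{BeDuHa25}, we treat the more general \emph{weighted eccentricities} $\max_y(\dist(x,y)+\omega(y))$, where the weight function $\omega$ is part of the input.

\subsection{State of the art}

One Breadth First Search (BFS) per vertex solves the problem in time $O(nm)$. On general sparse graphs, Roditty and Vassilevska Williams~\cite{RoWi13} ruled out time $O(n^{2-\varepsilon})$ under the Strong Exponential Time Hypothesis (SETH).

For median graphs, B\'en\'eteau {\em et al.}~\cite{BeChChVa20} computed the $\Theta$-classes, the median set and the Wiener index in time $O(m)$, and raised the question of the diameter. Berg\'e and Habib~\cite{BeHa21} obtained all eccentricities in time $2^{O(d\log d)}n$. Berg\'e, Ducoffe and Habib~\cite{BeDuHa21} reduced this to $\tilde O(3.5394^dn)$, where $\tilde O$ hides polylogarithmic factors, and gave the first subquadratic bound, $\tilde O(n^{1.6408})$. They also handled the subclass of simplex graphs in time $O((d^3+\log n)n)$.

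The closest work, and the best general bound we know of, is the later algorithm of the same authors~\cite{BeDuHa25}. It computes all weighted eccentricities in time $O(n\log^4n)$. It splits the graph along a balanced $\Theta$-class when there is one. Otherwise, it searches the graph from its median vertex and recurses on a few convex subgraphs.

\subsection{Contributions}

Our main result makes the dependence on the dimension quadratic, while keeping the dependence on $n$ linear.

\begin{itemize}
\item All weighted eccentricities of a median graph can be computed deterministically in time $O(d^2n)$: Theorem~\ref{th:main}, Section~\ref{sec:main}.
\end{itemize}

The algorithm does not use balanced separators. It takes a vertex $b$ farthest from a root, and partitions the $\Theta$-classes separating these two vertices into at most $d$ chains of nested classes. A whole chain is processed in one sweep. If these classes have few edges, the problem reduces to their boundaries, which together have at most half as many vertices as the graph. If they have many edges, we cut along all of them, and the deleted edges pay for the work.

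The sweeps rely on a procedure which finds gates in time proportional to the number of vertices, whereas the usual BFS~\cite{ChLaRa19} visits all edges. Inserting this procedure into a variant of the scheme of~\cite{BeDuHa25} gives a second bound, which is better when $d$ is close to $\log n$.

\begin{itemize}
\item All weighted eccentricities can be computed deterministically in time $O(dn\log n/\log(2d))$, hence in time $O(n\log^2n/\log\log n)$: Theorem~\ref{th:large}, Section~\ref{subsec:large}.
\end{itemize}

The bound one would like is $O(m)$, and we do not prove it in general. We obtain it in a special case, by an algebraic method.

\begin{itemize}
\item On median graphs of diameter $O(\log n)$, the diameter can be computed in time $O(m)$ with any fixed positive error probability: Theorem~\ref{th:random}, Section~\ref{subsec:random}.
\end{itemize}

Table~\ref{tab:results} compares the deterministic bounds.

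\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & In terms of $d$ and $n$ & In terms of $n$\\
\hline
Berg\'e and Habib~\cite{BeHa21} & $2^{O(d\log d)}n$ & \\
\hline
Berg\'e, Ducoffe and Habib~\cite{BeDuHa21} & $\tilde O(3.5394^dn)$ & $\tilde O(n^{1.6408})$\\
\hline
Berg\'e, Ducoffe and Habib~\cite{BeDuHa25} & & $O(n\log^4n)$\\
\hline
This article & $O(d^2n)$ & $O(n\log^2n/\log\log n)$\\
\hline
\end{tabular}
\caption{Time needed to compute all eccentricities of a median graph}
\label{tab:results}
\end{table}

We work on a RAM with words of $\Theta(\log n)$ bits. Weights may be arbitrary reals: they are only added and compared, at unit cost. The input is given by adjacency lists and is promised to be median.

\subsection{Organization}

Section~\ref{sec:median} collects the facts we need on $\Theta$-classes. Section~\ref{sec:tables} describes our representation of convex sets, and uses it to compute gates and chain partitions. The $O(d^2n)$ algorithm is in Section~\ref{sec:main}. The two other results are proved in Section~\ref{sec:improvements}, and Section~\ref{sec:conclusion} discusses the remaining gap.

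\section{Median graphs}\label{sec:median}

From now on, $G$ is a median graph of dimension $d$, with an arbitrary \emph{basepoint} $v_0$. As $G$ is bipartite, every edge can be oriented away from $v_0$. The material of this section is standard. We prove the statements that we need in a form relative to a convex subset.

\subsection{$\Theta$-classes and signatures}

A nonempty set $A\subseteq V$ is \emph{convex} if $I(x,y)\subseteq A$ for all $x,y\in A$. A nonempty intersection of convex sets is convex. The \emph{$\Theta$-classes} $E_1,\ldots,E_q$ are the classes of the smallest equivalence relation on $E$ in which opposite edges of a square are equivalent. We often refer to $E_i$ by its index $i$.

\begin{lemma}[Known properties, see~\cite{BaCh08,BeChChVa20} and {\cite[Section~2]{BeDuHa21}}]\label{le:known}~
\begin{enumerate}
\item[(a)] If $A$ is convex, every $x\in V$ has a \emph{gate} $g_A(x)\in A$, which belongs to $I(x,y)$ for all $y\in A$.
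\item[(b)] Each $E_i$ is a matching whose deletion leaves two components, the \emph{halfspaces} $H_i'\ni v_0$ and $H_i''$. They are convex. So are the \emph{boundaries} $\partial H_i'\subseteq H_i'$ and $\partial H_i''\subseteq H_i''$, formed by the endpoints of the edges of $E_i$.
\item[(c)] Let the \emph{signature} $\sigma_{x,y}$ be the set of classes separating $x$ from $y$. Then $\dist(x,y)=|\sigma_{x,y}|$.
\item[(d)] Call two classes \emph{orthogonal} if each halfspace of one meets each halfspace of the other. A family of pairwise orthogonal classes has at most $d$ members. At most $d$ edges enter each vertex.
\item[(e)] The $\Theta$-classes can be computed in time $O(m)$.
\end{enumerate}
\end{lemma}

We write $\sigma(x)=\sigma_{v_0,x}=\set{i:x\in H_i''}$. By (c), a vertex is determined by this set, and an edge of $E_i$ oriented from $u$ to $w$ satisfies $\sigma(w)=\sigma(u)\cup\set{i}$.

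A class \emph{crosses} a convex set $A$ if both its halfspaces meet $A$. Since $G[A]$ is connected, this means that the class has an edge in $G[A]$. Let $\cro(A)$ be the set of classes crossing $A$.

\begin{lemma}[Position of the gate]\label{le:position}
Let $A$ be convex.
\begin{enumerate}
\item[(a)] The gate $g_A(x)$ is on the same side as $x$ of every class in $\cro(A)$, and on the same side as $A$ of every other class. In particular, $\dist(x,A)$ is the number of classes separating $x$ from all of $A$.
\item[(b)] If an edge has one endpoint in $A$ and its class crosses $A$, then it is an edge of $G[A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\in\cro(A)$, pick $y\in A$ on the same side as $x$. That halfspace is convex, so it contains $g_A(x)\in I(x,y)$. The rest of (a) follows from $g_A(x)\in A$. For (b), no class separates the other endpoint from all of $A$, so its distance to $A$ is $0$.
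\end{proof}

The \emph{root} of $A$ is $r_A=g_A(v_0)$. For $x\in A$, we put
\[
\sigma_A(x)=\sigma_{r_A,x}=\sigma(x)\cap\cro(A).
\]
A vertex $x\in A$ is determined by $\sigma_A(x)$.

\subsection{Nested $\Theta$-classes}

Write $i\prec j$ if $H_j''\subsetneq H_i''$. This is the order of the event structure associated with $(G,v_0)$~\cite{BaCo93}. Chains, antichains, down-sets and maximal elements always refer to it.

\begin{lemma}[Signatures are down-sets]\label{le:down}
Let $A$ be convex and $x\in A$.
\begin{enumerate}
\item[(a)] The set $\sigma_A(x)$ is a down-set of $\cro(A)$, and its antichains have at most $d$ elements.
\item[(b)] Its maximal elements are exactly the classes of the edges of $G[A]$ entering $x$.
\item[(c)] Every down-set of $\cro(A)$ contained in $\sigma_A(x)$ equals $\sigma_A(z)$ for some $z\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from the definition of $\prec$. Let $i,j\in\sigma_A(x)$ be incomparable. Then $H_i''\cap H_j'$ and $H_i'\cap H_j''$ are nonempty. Moreover $v_0\in H_i'\cap H_j'$ and $x\in H_i''\cap H_j''$. So $i$ and $j$ are orthogonal, and Lemma~\ref{le:known}(d) applies.

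(b) The class of an edge of $G[A]$ entering $x$ lies in $\sigma_A(x)$. Now let $i\in\sigma_A(x)$. Since $v_0\in H_i'$, the classes separating $x$ from all of $H_i'$ are the $j\in\sigma(x)$ with $j\succeq i$. Each of them crosses $A$, because $x\in H_j''$ and $H_j'\supseteq H_i'$ meets $A$. Hence $i$ is maximal in $\sigma_A(x)$ if and only if $\dist(x,H_i')=1$, that is, if and only if an edge of $E_i$ enters $x$. Such an edge is in $G[A]$ by Lemma~\ref{le:position}(b).

(c) If the down-set is a proper subset of $\sigma_A(x)$, it misses some maximal element $i$. By (b), $\sigma_A(x)\setminus\set{i}=\sigma_A(x')$ for a neighbor $x'\in A$ of $x$. We continue from $x'$.
\end{proof}

By Lemma~\ref{le:position}(a), $\dist(v_0,H_i'')=|\set{h:h\preceq i}|$. We renumber the classes by nondecreasing value of this distance, so that
\begin{equation}\label{eq:numbering}
i\prec j\ \Longrightarrow\ i<j.
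\end{equation}
For each vertex $x$, we store the list $\In(x)$ of the edges entering $x$, by decreasing class index. With Lemma~\ref{le:known}(e), one BFS and bucket sorting, this preprocessing takes time $O(m)$.

\section{Computing with convex sets}\label{sec:tables}

All our recursive calls are made on convex subsets of $G$. In this section, we represent such a set by a spanning tree which is compatible with gates. Marks and temporary values are kept in arrays indexed by vertices or by classes. These arrays are allocated once, and each procedure clears the cells it has used.

\subsection{Tables}

Let $A$ be convex and $x\in A\setminus\set{r_A}$. The \emph{label} $\lambda_A(x)$ is the largest index in $\sigma_A(x)$. By~\eqref{eq:numbering} and Lemma~\ref{le:down}(b), an edge of $G[A]$ of this class enters $x$. We call it the \emph{tree edge} of $x$, and its tail is the \emph{parent} $p_A(x)$. It is the first edge of $\In(x)$ whose tail is in $A$. No edge of $G[A]$ enters $r_A$.

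The tree edges form a spanning tree of $G[A]$. Along the tree path from $r_A$ to $x$, the labels are the elements of $\sigma_A(x)$ in increasing order. In particular, the set of all labels is $\cro(A)$.

\begin{definition}[Table]
The \emph{table} $T(A)$ lists $r_A$, and then the other vertices of $A$ by nondecreasing label. Each vertex $x\neq r_A$ carries a pointer to its tree edge in $\In(x)$. The pointer of $r_A$ is placed after the end of $\In(r_A)$.
\end{definition}

Parents precede their children in a table. The table $T(V)$ is obtained in time $O(n)$ after the preprocessing.

\begin{lemma}[Tables of subsets]\label{le:subtables}
Given $T(A)$ and the vertex lists of convex sets $B_1,\ldots,B_s\subseteq A$, all tables $T(B_j)$ can be built in time $O(|A|+\sum_j|B_j|+N)$, where $N$ is the total number of pointer moves. The pointer of $x$ in $T(B_j)$ is obtained by moving a copy of its pointer in $T(A)$ forward, at most $d$ times. It moves only if $x\ne r_A$ and $p_A(x)\notin B_j$.
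\end{lemma}
\begin{proof}
For each $j$, mark $B_j$. For each $x\in B_j$, advance the copied pointer until it reaches an edge with a marked tail, or leaves the list. The edges before the initial position have their tails outside $A$, so this finds the tree edge of $x$ in $B_j$, or shows that $x=r_{B_j}$. Then sort all pairs $(j,x)$ by label at once. We use one bucket for each element of $\cro(A)$, and $T(A)$ gives the order of the buckets. Finally, distribute the sorted pairs among the $s$ tables.
\end{proof}

\subsection{Gates and projections}

\begin{lemma}[Gates from tables]\label{le:gates}
Let $B\subseteq A$ be convex sets. Given $T(A)$ and $T(B)$, one can compute $g_B(x)$ and $\dist(x,B)$ for all $x\in A$ in time $O(|A|)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:position}(a), every $x\in A$ satisfies
\begin{equation}\label{eq:trace}
\sigma_B(g_B(x))=\sigma_A(x)\cap\cro(B).
\end{equation}
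Thus $g_B(r_A)=r_B$ and $\dist(r_A,B)=|\sigma_A(r_B)|$. We mark the classes of $\sigma_A(r_B)$ by walking up the tree of $A$ from $r_B$. Consider now $x\ne r_A$, with $i=\lambda_A(x)$ and $y=p_A(x)$.

If $i\notin\cro(B)$, then $g_B(x)=g_B(y)$. If $i$ is marked, then $B\subseteq H_i''$ and $\dist(x,B)=\dist(y,B)-1$. Otherwise $B\subseteq H_i'$ and $\dist(x,B)=\dist(y,B)+1$.

If $i\in\cro(B)$, then $\dist(x,B)=\dist(y,B)$. Moreover, $i$ is the largest index in the set~\eqref{eq:trace}, and removing it gives $\sigma_B(g_B(y))$. So $g_B(x)$ is the child of $g_B(y)$ with label $i$ in the tree of $B$.

To find this child in constant time, scan both tables together by increasing label. When we reach label $i$, we first write each $z\in B$ with $\lambda_B(z)=i$ into an array cell indexed by $p_B(z)$. These cells are distinct because $E_i$ is a matching, and there is at least one such $z$ exactly when $i\in\cro(B)$. We then treat the vertices $x\in A$ with label $i$. Their parents have already been treated. If $i\in\cro(B)$, the gate $g_B(x)$ has just been written in the cell of $g_B(p_A(x))$. Each entry of the two tables costs $O(1)$.
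\end{proof}

Taking $B=\set{b}$, we obtain the distances from any $b\in A$ to all of $A$ in time $O(|A|)$.

For a nonempty set $X$ with weights $\omega$, and any $x\in V$, we write
\[
\ecc_{X,\omega}(x)=\max_{y\in X}\big(\dist(x,y)+\omega(y)\big).
\]
Let $B\subseteq A$ be convex sets and $\omega$ a weight function on $A$. Its \emph{projection} on $B$ is
\[
\omega^B(z)=\max\set{\dist(z,y)+\omega(y): y\in A,\ g_B(y)=z},\qquad z\in B.
\]
Lemma~\ref{le:gates} computes it in time $O(|A|)$. The definition of gates gives the following two identities, which also underlie the recursions of~\cite{BeDuHa21,BeDuHa25}. In the second one, $\alpha$ is any weight function on $B$.
\begin{align}
\ecc_{A,\omega}(x)&=\ecc_{B,\omega^B}(x) &&\text{for } x\in B,\label{eq:project}\\
\ecc_{B,\alpha}(x)&=\dist(x,B)+\ecc_{B,\alpha}(g_B(x)) &&\text{for } x\in V.\label{eq:lift}
\end{align}

\subsection{Partitioning a signature into chains}

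Dilworth's theorem~\cite{Di50} states that a finite poset whose largest antichain has $k$ elements can be partitioned into $k$ chains. By Lemma~\ref{le:down}(a), $\sigma_A(b)$ is thus a union of at most $d$ chains. This is the known argument for embedding intervals into $\mathbb Z^d$~\cite{BrCaGuNiWr09}. Fast chain partition algorithms exist for general acyclic digraphs~\cite{CaCaMuRiTo22}. Here a direct method suffices, because every antichain appears at some vertex.

\begin{lemma}[Chain partition]\label{le:chains}
Given $T(A)$ and $b\in A$, one can partition $\sigma_A(b)$ into at most $d$ chains in time $O(d|A|)$.
\end{lemma}
\begin{proof}
We first show how to find a chain of maximum total weight in time $O(|A|)$, for nonnegative weights $w$ on $\cro(A)$. Let $\tp(i)$ be the maximum weight of a chain of $\cro(A)$ with greatest element $i$. Let $\val(x)$ be the maximum weight of a chain contained in $\sigma_A(x)$. By Lemma~\ref{le:down}(c), some $z_i\in A$ satisfies $\sigma_A(z_i)=\set{h\in\cro(A):h\preceq i}$. It is the vertex of least depth among those with label $i$. We have $\val(r_A)=0$ and
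\[
\tp(i)=w(i)+\val(p_A(z_i)),\qquad \val(x)=\max\set{\val(p_A(x)),\ \tp(\lambda_A(x))}.
\]
These values are computed in the order of $T(A)$. Backtracking from the largest $\tp(i)$ gives the chain.

For $x\in A$, let $M(x)$ be the set of classes of the edges of $G[A]$ entering $x$. All these sets are listed in time $O(d|A|)$. By Lemma~\ref{le:down}(b,c), each $M(x)$ is an antichain, and each antichain of $\sigma_A(b)$ equals $M(x)$ for exactly one $x$.

Start with $R=\sigma_A(b)$, and let $k$ decrease from $\max_x|M(x)|\le d$ to $1$. The invariant is that, at the start of round $k$, the antichains of $R$ have at most $k$ elements. In round $k$, list the sets $M(x)\subseteq R$ of size $k$. If there is none, go to the next round. Otherwise, let $w(i)$ be the number of listed antichains containing $i$. The weight of a chain is then the number of listed antichains it meets. By Dilworth's theorem, $R$ can be partitioned into $k$ chains, and each of them meets every antichain of size $k$ of $R$. Therefore a chain of maximum weight meets all listed antichains too. We output its intersection with $R$ and delete it from $R$. This maintains the invariant, and $R$ is empty at the end.

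Each set $M(x)$ is read in one round only. The rest of a round takes time $O(|A|)$.
\end{proof}

\section{All eccentricities in time $O(d^2n)$}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
All weighted eccentricities of a median graph with $n$ vertices and dimension $d$ can be computed deterministically in time $O(d^2n)$.
\end{theorem}

\subsection{Sweeping a chain}

Let $\Gamma=\set{i_1\prec\cdots\prec i_t}$ be a chain of classes crossing a convex set $A$. Let $c_\Gamma$ be the number of edges of $G[A]$ in these classes. For $x\in A$, the set $\sigma(x)\cap\Gamma$ is an initial segment of $\Gamma$. The \emph{slabs}
\[
S_j=\set{x\in A:|\sigma(x)\cap\Gamma|=j},\qquad 0\le j\le t,
\]
partition $A$. Each of them is the intersection of $A$ with at most two halfspaces, and $A\cap H_{i_j}'=S_0\cup\cdots\cup S_{j-1}$. For $1\le j\le t$, put
\[
U_j=A\cap\partial H_{i_j}',\qquad W_j=A\cap\partial H_{i_j}''.
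\]
By Lemma~\ref{le:position}(b), class $i_j$ matches $U_j$ with $W_j$. The signatures of two matched vertices differ only by $i_j$, so $U_j\subseteq S_{j-1}$ and $W_j\subseteq S_j$. All the sets $S_j,U_j,W_j$ are nonempty and convex, and $\sum_j|U_j|=\sum_j|W_j|=c_\Gamma$.

\begin{lemma}[Sweep]\label{le:sweep}
Suppose we are given $T(A)$, weights $\omega$ on $A$, and the $c_\Gamma$ edges above, sorted by class. In time $O(|A|+dc_\Gamma)$, one can compute all tables $T(S_j)$ and $T(W_j)$, weights $\alpha_j$ on $W_j$, and weights $\omega_j$ on $S_j$, such that:
\begin{enumerate}
\item[(a)] $\ecc_{A\cap H_{i_j}',\omega}(x)=\ecc_{W_j,\alpha_j}(x)$ for $1\le j\le t$ and $x\in A\cap H_{i_j}''$;
\item[(b)] $\ecc_{A,\omega}(x)=\ecc_{S_j,\omega_j}(x)$ for $0\le j\le t$ and $x\in S_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
One pass through $T(A)$ gives the slab of every vertex, and the edge list gives the sets $U_j$ and $W_j$. We build the tables of all these sets with Lemma~\ref{le:subtables}. A vertex and its parent are in different slabs only if their edge is one of the $c_\Gamma$ listed edges. Hence there are at most $3dc_\Gamma$ pointer moves in total.

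We define $\alpha_j$ for $j=1,\ldots,t$ in this order. Let $\eta$ be the weight function on $S_{j-1}$ equal to $\max\set{\omega,\alpha_{j-1}}$ on $W_{j-1}$ and to $\omega$ elsewhere. For $j=1$, it is just $\omega$. We project $\eta$ from $S_{j-1}$ on $U_j$. For each edge $uw$ with $u\in U_j$ and $w\in W_j$, we set
\[
\alpha_j(w)=1+\eta^{U_j}(u).
\]
This takes time $O(|S_{j-1}|)$, so $O(|A|)$ over all $j$.

We prove (a) by induction on $j$. Let $x\in A\cap H_{i_j}''$. First,
\begin{equation}\label{eq:step}
\ecc_{A\cap H_{i_j}',\omega}(x)=\ecc_{S_{j-1},\eta}(x).
\end{equation}
This is trivial for $j=1$. For $j>1$, it follows from the induction hypothesis, since $x\in H_{i_{j-1}}''$ and $A\cap H_{i_j}'=S_{j-1}\cup(A\cap H_{i_{j-1}}')$.

Next, let $y\in S_{j-1}$, let $u=g_{U_j}(y)$, and let $w$ be the neighbor of $u$ in $W_j$. A shortest $(y,x)$-path stays in $A$ and uses an edge of class $i_j$, so it meets $U_j$. It can therefore be rerouted through the gate $u$. As $x$ is on the side of $w$, we get
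\[
\dist(y,x)=\dist(y,u)+1+\dist(w,x).
\]
Adding $\eta(y)$ and maximizing over $y$ shows that the right-hand side of~\eqref{eq:step} equals $\ecc_{W_j,\alpha_j}(x)$.

The same procedure in the opposite direction, for $j=t,\ldots,1$, projects from $S_j$ on $W_j$. It gives weights $\beta_j$ on $U_j$ with $\ecc_{A\cap H_{i_j}'',\omega}(x)=\ecc_{U_j,\beta_j}(x)$ for all $x\in A\cap H_{i_j}'$. For $z\in S_j$, let $\omega_j(z)$ be the largest of $\omega(z)$, $\alpha_j(z)$ and $\beta_{j+1}(z)$, omitting the undefined terms. Seen from a vertex of $S_j$, these three functions account respectively for $S_j$, the earlier slabs and the later slabs. This proves (b).
\end{proof}

\subsection{The recursion}

A single farthest vertex already settles many pairs. The case $\sigma_{a,x}\cap\sigma_{a,b}=\emptyset$ of the next lemma is exploited in~\cite{BeDuHa21,BeDuHa25}.

\begin{lemma}[Domination]\label{le:domination}
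Let $a\in A$, and let $b\in A$ maximize $\dist(a,b)+\omega(b)$. If $x,y\in A$ satisfy $\sigma_{a,x}\cap\sigma_{a,b}\subseteq\sigma_{a,y}$, then
\[
\dist(x,y)+\omega(y)\le\dist(x,b)+\omega(b).
\]
\end{lemma}
\begin{proof}
Since $\sigma_{x,y}$ is the symmetric difference of $\sigma_{a,x}$ and $\sigma_{a,y}$,
\[
\dist(x,y)+\omega(y)=\dist(a,x)+\big(\dist(a,y)+\omega(y)\big)-2|\sigma_{a,x}\cap\sigma_{a,y}|.
\]
Replacing $y$ by $b$ does not decrease the middle term, and does not increase the size of the intersection.
\end{proof}

The following procedure receives $T(A)$ and $\omega$. It returns $\ecc_{A,\omega}(x)$ for all $x\in A$.

\medskip
\noindent\textbf{Procedure} $\textsc{Ecc}(A,\omega)$.
\begin{enumerate}
\item Find $b\in A$ maximizing $\dist(r_A,b)+\omega(b)$, and let $\Sigma=\sigma_A(b)$. List, sorted by class, the edges of $G[A]$ whose class is in $\Sigma$. Let $c$ be their number.
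\item Partition $\Sigma$ into at most $d$ chains.
\item \textbf{Thin case: $c\le|A|/2$.} Set $f(x)=\dist(x,b)+\omega(b)$ for all $x\in A$. For each chain, apply Lemma~\ref{le:sweep} to $(A,\omega)$. For each $j\ge1$ of this sweep, call $\textsc{Ecc}(W_j,\alpha_j)$ and update, for all $x\in S_j$,
\[
f(x)\leftarrow\max\set{f(x),\ \dist(x,W_j)+\ecc_{W_j,\alpha_j}(g_{W_j}(x))}.
\]
After the last chain, return $f$.
\item \textbf{Thick case: $c>|A|/2$.} Start with the single piece $(A,\omega)$. For each chain $\Gamma$ in turn, apply Lemma~\ref{le:sweep} to every current piece $P$ with the chain $\Gamma\cap\cro(P)$, and replace $P$ by its weighted slabs $(S_j,\omega_j)$. After the last chain, call $\textsc{Ecc}$ on every piece and return the values obtained.
\end{enumerate}

\begin{lemma}[Correctness]\label{le:correct}
The procedure $\textsc{Ecc}(A,\omega)$ terminates and returns $\ecc_{A,\omega}(x)$ for all $x\in A$.
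\end{lemma}
\begin{proof}
We use induction on $|A|$. In the thin case, each $W_j$ has at most $c\le|A|/2$ vertices. There is no recursive call when $\Sigma=\emptyset$, and in particular when $|A|=1$. In the thick case, $\Sigma\neq\emptyset$, so all final pieces are proper subsets of $A$. Hence all recursive calls are correct.

In the thick case, the pieces always partition $A$. By Lemma~\ref{le:sweep}(b), each splitting preserves the weighted eccentricity of every vertex in its own piece.

In the thin case, by~\eqref{eq:lift} and Lemma~\ref{le:sweep}(a), the value offered to $x\in S_j$ is $\ecc_{A\cap H_{i_j}',\omega}(x)$. So $f(x)$ never exceeds $\ecc_{A,\omega}(x)$. Conversely, let $y\in A$. If $\sigma_A(x)\cap\Sigma\subseteq\sigma_A(y)$, then the initial value of $f(x)$ is at least $\dist(x,y)+\omega(y)$, by Lemma~\ref{le:domination} with $a=r_A$. Otherwise, some class $i\in\Sigma$ satisfies $x\in H_i''$ and $y\in H_i'$. Write $i=i_h$ in its chain. For this chain, $x$ lies in a slab $S_j$ with $j\ge h$, and $y\in H_{i_h}'\subseteq H_{i_j}'$. The value offered to $x$ by this chain is thus at least $\dist(x,y)+\omega(y)$.
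\end{proof}

\subsection{Analysis}

\begin{lemma}[Cost of one call]\label{le:call}
Apart from its recursive calls, $\textsc{Ecc}(A,\omega)$ takes time $O(d(|A|+c))$.
\end{lemma}
\begin{proof}
The table gives $b$ and the sorted set $\Sigma$ in time $O(|A|)$. Scanning the lists $\In(x)$ for $x\in A$, with one bucket per class of $\Sigma$, gives the $c$ edges in time $O(d|A|)$. Step 2 takes time $O(d|A|)$ by Lemma~\ref{le:chains}.

In the thin case, a chain $\Gamma$ costs $O(|A|+dc_\Gamma)$ for the sweep. Its updates cost $O(\sum_j|S_j|)=O(|A|)$, by Lemma~\ref{le:gates} applied to $W_j\subseteq S_j$.

In the thick case, when $\Gamma$ is processed, the pieces are separated only by classes of earlier chains. So each of the $c_\Gamma$ edges of $\Gamma$ has both endpoints in the same piece. We distribute these edges among the pieces, keeping their order, in time $O(|A|+c_\Gamma)$. This also identifies the chains $\Gamma\cap\cro(P)$. The sweeps of all pieces then cost $O(|A|+dc_\Gamma)$ together.

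There are at most $d$ chains, and the numbers $c_\Gamma$ sum to $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After the $O(m)$ preprocessing, we call $\textsc{Ecc}(V,\omega)$. Let $m(A)\le d|A|$ be the number of edges of $G[A]$, and define the potential
\[
\Phi(A)=d\,m(A)+2d^2|A|.
\]
The \emph{drop} of a call is its potential minus the sum of the potentials of the calls it makes directly.

In the thick case, the pieces partition $A$ and contain all but $c$ edges of $G[A]$. The drop is $dc$, which is at least $d(|A|+c)/3$ because $|A|<2c$.

In the thin case, the recursive calls have $c\le|A|/2$ vertices in total. Their potentials sum to at most $3d^2c\le\frac32d^2|A|$. The drop is at least $d^2|A|/2\ge d(|A|+c)/3$.

By Lemma~\ref{le:call}, each call costs at most a constant times its drop. The drops of all calls sum to $\Phi(V)\le3d^2n$.
\end{proof}

\section{Improvements for large dimension and small diameter}\label{sec:improvements}

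\subsection{Median graphs of large dimension}\label{subsec:large}

The next algorithm follows the plan of~\cite{BeDuHa25}: either split along one large halfspace, or use a vertex farthest from a median vertex to discard a large part of the graph. Our changes are the use of tables, and a threshold on the total size of the relevant halfspaces.

\begin{theorem}\label{th:large}
All weighted eccentricities of a median graph can be computed deterministically in time $O(dn\log n/\log(2d))$, and hence in time $O(n\log^2n/\log\log n)$.
\end{theorem}
\begin{proof}
We precompute $\tau(x)=\sum_{i\in\sigma(x)}i$ for all $x\in V$. The class and the orientation of an edge $xy$ can then be read from $\tau(x)-\tau(y)$ in constant time. A call receives $T(A)$ and $\omega$. The case $|A|=1$ is trivial, so assume $|A|\ge2$.

\emph{Preparation.} For $i\in\cro(A)$, the number $s_i=|A\cap H_i''|$ is the total size of the subtrees rooted at vertices with label $i$. When we move from $p_A(x)$ to $x$, the sum of the distances to all vertices of $A$ changes by $|A|-2s_{\lambda_A(x)}$. So we can find a vertex $a\in A$ minimizing this sum. We then find $b\in A$ maximizing $\dist(a,b)+\omega(b)$, and the set $L$ of classes of the edges $az$ with $z\in I(a,b)$. This is the \emph{ladder set} of~\cite{BeHa21}. With Lemma~\ref{le:gates}, all of this takes time $O(|A|)$.

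For $i\in L$, let $F_i$ be the convex set of vertices of $A$ separated from $a$ by class $i$. Its size is $s_i$ or $|A|-s_i$, according to the orientation of the corresponding edge $az$. We have $|F_i|\le|A|/2$, since otherwise $z$ would have a smaller sum of distances than $a$.

For this paragraph only, apply Lemma~\ref{le:down} with $a$ as the basepoint. By parts (a) and (c), $L$ is the set of minimal elements of $\sigma_{a,b}$. It is an antichain, and each of its subsets is the signature of a vertex of $A$. Hence $|L|\le\min\set{d,\log|A|}$. If $x\in A$ lies in no $F_i$, then the down-set $\sigma_{a,x}\cap\sigma_{a,b}$ avoids $L$, so it is empty. Lemma~\ref{le:domination} gives
\begin{equation}\label{eq:outside}
\ecc_{A,\omega}(x)=\dist(x,b)+\omega(b)\qquad\text{for } x\in A\setminus\textstyle\bigcup_{i\in L}F_i.
\end{equation}

\emph{Recursion.} We distinguish two cases. Below, $N$ is the number of pointer moves needed to build the tables of the recursive calls.
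\begin{itemize}
\item \textbf{Case 1: $\sum_{i\in L}|F_i|\le|A|/2$.} We recurse on $(F_i,\omega^{F_i})$ for each $i\in L$, and use~\eqref{eq:outside} for the other vertices. The cost is $O((|L|+1)|A|+N)=O(|A|\log|A|+N)$.
\item \textbf{Case 2: $\sum_{i\in L}|F_i|>|A|/2$.} The largest $F_i$, denoted by $F$, satisfies $|A|/(2d)<|F|\le|A|/2$. We recurse on $(F,\omega^F)$ and $(A\setminus F,\omega^{A\setminus F})$. The cost is $O(|A|+N)$.
\end{itemize}
Both cases are correct by~\eqref{eq:project}.

\emph{Running time.} Let $\rest(A)\le d|A|$ be the total number of forward moves still available to the pointers of $T(A)$. Put $\delta=d/\log(2d)\ge1$ and
\[
\Psi(A)=\delta|A|\log|A|+d|A|+\rest(A).
\]
We define the drop of a call as before.

In Case 1, we have $N+\sum_i\rest(F_i)\le d\sum_i|F_i|\le d|A|/2$. The drop is therefore at least
\[
\tfrac12\delta|A|\log|A|+\tfrac12d|A|-\textstyle\sum_i\rest(F_i)\ \ge\ \tfrac12|A|\log|A|+N.
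\]
In Case 2, we have $\rest(A)=\rest(F)+\rest(A\setminus F)+N$. Let $h$ be the binary entropy function, which is increasing on $[0,\frac12]$. The drop is
\[
\delta|A|\,h\!\left(\frac{|F|}{|A|}\right)+N\ \ge\ \delta|A|\,\frac{\log(2d)}{2d}+N\ =\ \frac{|A|}2+N.
\]
A call on a single vertex has drop $d\ge1$. So every call costs at most a constant times its drop, and the total time is $O(m+\Psi(V))=O(\delta n\log n)$. Finally, $d\le\log n$ gives $\delta=O(\log n/\log\log n)$.
\end{proof}

\subsection{Linear time for logarithmic diameter}\label{subsec:random}

Our last result applies, for example, to simplex graphs. Their vertices are the cliques of an auxiliary graph, two cliques being adjacent when they differ by one element. Every vertex is within distance $d$ of the empty clique, so the diameter is at most $2\log n$.

We use the \emph{zeta matrix} $Z$, indexed by $V\times V$, where $Z(x,z)=1$ if $\sigma(z)\subseteq\sigma(x)$ and $Z(x,z)=0$ otherwise. The next lemma is the version for median graphs of the fast zeta transforms of Bj\"orklund {\em et al.}~\cite{BjHuKaKoNePa16} and Kaski {\em et al.}~\cite{KaKoWe16}.

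\begin{lemma}[Zeta transform]\label{le:zeta}
A vector can be multiplied by $Z$, $Z^{-1}$ or $Z^{\mathsf T}$ with $m$ additions or subtractions.
\end{lemma}
\begin{proof}
Given a vector $f$, scan the edges by increasing class. For an edge oriented from $u$ to $x$, add the entry of $u$ to the entry of $x$. We claim that, after class $i$, the entry of $x$ is the sum of the initial values $f(z)$ over all $z$ with $\sigma(z)\subseteq\sigma(x)$ and $\sigma(x)\setminus\sigma(z)\subseteq\set{1,\ldots,i}$.

The terms which must be added at step $i$ are those with $i\in\sigma(x)\setminus\sigma(z)$. If there is such a term, then $i$ is maximal in $\sigma(x)$. Indeed, a class $j\succ i$ of $\sigma(x)$ would belong to $\sigma(z)$ by~\eqref{eq:numbering}, which would force $i\in\sigma(z)$. So new terms exist only if an edge $ux$ of class $i$ enters $x$. In that case, they are exactly the terms accumulated at $u$ after class $i-1$. This proves the claim.

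Hence $Z$ is a product of $m$ elementary matrices. Inverting or transposing these factors, and reversing their order, gives $Z^{-1}$ and $Z^{\mathsf T}$.
\end{proof}

\begin{theorem}\label{th:random}
Fix $\varepsilon>0$. On median graphs of diameter $O(\log n)$, a randomized algorithm computes in time $O(m)$ integers $e(x)\le\ecc(x)$ such that $\Pr[e(x)=\ecc(x)]\ge1-\varepsilon$ for each vertex $x$. In particular, $\max_xe(x)$ equals the diameter with probability at least $1-\varepsilon$.
\end{theorem}
\begin{proof}
Let $\rho=\ecc(v_0)$, so that all distances are at most $2\rho$. Let $Q\ge\max\set{2,1/\varepsilon}$ be a fixed power of two. We compute modulo $Q^{2\rho+1}$. Numbers have $O(\log n)$ bits, so each arithmetic operation takes constant time.

Compute the vector $\mu$ such that $(Z\mu)(w)=Q^{2|\sigma(w)|}$ for all $w$. For any $x,y\in V$, Lemma~\ref{le:down}(c) gives a vertex $w$ with $\sigma(w)=\sigma(x)\cap\sigma(y)$. Therefore, as in the classical factorization of meet matrices~\cite{Li69},
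\[
\big(Z\operatorname{diag}(\mu)Z^{\mathsf T}\big)(x,y)=(Z\mu)(w)=Q^{2|\sigma(x)\cap\sigma(y)|}.
\]
Choose independent uniform values $s_y\in\set{0,\ldots,Q-1}$, and let $t(y)=s_yQ^{\rho-|\sigma(y)|}$. By Lemma~\ref{le:zeta}, we obtain in time $O(m)$ all values
\[
F(x)=Q^{\rho-|\sigma(x)|}\big(Z\operatorname{diag}(\mu)Z^{\mathsf T}t\big)(x)=\sum_{y\in V}s_yQ^{2\rho-\dist(x,y)}.
\]
Let $e(x)$ be the least $e\in\set{0,\ldots,2\rho}$ such that $Q^{2\rho-e}$ divides $F(x)$. It is found in constant time by counting trailing zeros with a lookup table of size $O(\sqrt n)$.

Every term of $F(x)$ is divisible by $Q^{2\rho-\ecc(x)}$, so $e(x)\le\ecc(x)$. Modulo $Q$, the quotient of $F(x)$ by this power is the sum of $s_y$ over the vertices $y$ farthest from $x$. This sum is uniform modulo $Q$. It is nonzero with probability $1-1/Q$, and then $e(x)=\ecc(x)$. For the last claim, consider a vertex of maximum eccentricity.
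\end{proof}

The probability in Theorem~\ref{th:random} is for each vertex separately. The theorem does not say that all eccentricities are correct at once.

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{th:main} and~\ref{th:large} give all weighted eccentricities of a median graph in time
\[
O\!\left(dn\cdot\min\set{d,\ \frac{\log n}{\log(2d)}}\right).
\]
A median graph of dimension $d$ can have $\Theta(dn)$ edges, as grids do. On such graphs, the minimum above is the factor that still separates us from linear time. It comes from the thick case of $\textsc{Ecc}$, where we may sweep $d$ chains and delete only about $|A|/2$ edges.

We leave open whether all eccentricities can be computed in time $O(m)$, or even $O(dn)$. Two smaller questions are to derandomize Theorem~\ref{th:random}, already for simplex graphs, and to remove its assumption on the diameter.

\end{document}
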